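\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\whG}{\widehat{\GG}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vp}{\varphi}
\newcommand{\hvp}{\widehat{\vp}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\hdelta}{\widehat{\delta}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\msf}{\mathsf}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\Linf}{\mathrm{L}^{\infty}(\GG)}
\newcommand{\Linfd}{\mathrm{L}^{\infty}(\whG)}
\newcommand{\Lj}{\mathrm{L}^{1}(\GG)}
\newcommand{\LdG}{\mathrm{L}^{2}(\GG)}
\newcommand{\CGD}{\mathrm{C}_0(\whG)}
\newcommand{\CGDu}{\mathrm{C}_0^{u}(\whG)}
\newcommand{\IrrG}{\operatorname{Irr}(\GG)}
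\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Unimodularity and traciality for type I\\ quantum groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Krajczok's theorem relating unimodularity, traciality of the Haar integrals and centrality of the modular elements of a type I locally compact quantum group $\GG$ and its dual to the operators $D_\pi,E_\pi$ of the Plancherel theorem. These operators give the densities of the dual Haar integrals with respect to a trace, and the theorem then follows by composing two modular automorphisms. The argument applies whenever $\Linfd$ is semifinite.
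\end{abstract}

\section{Introduction}

For a compact quantum group, a single family of positive matrices $(\rho_\alpha)_\alpha$ decides both whether the Haar state is a trace and whether the dual is unimodular (\cite{NeshTu}). For locally compact quantum groups in the sense of Kustermans and Vaes (\cite{KV1,KV2}) these two properties are no longer equivalent. If $\GG$ is of type I, there is still a substitute for the matrices $\rho_\alpha$. It consists of two fields of positive operators $(D_\pi)_\pi$, $(E_\pi)_\pi$ coming from the Plancherel theorem of Desmedt (\cite{Desmedt}), which generalise the operators of Duflo and Moore (\cite{DufloMoore}). In \cite[Theorem 6.4]{Modular} Krajczok established a system of implications between twelve conditions on these fields and on the modular data of $\GG$ and $\whG$. Our aim is to give a simpler proof of this theorem, which appears below as Theorem \ref{main}.

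The proof in \cite{Modular}, the only one known to us, passes through the Haar integrals $\vp,\psi$ of $\GG$. It finds the polar decomposition of the closure of $\Lambda_\psi(x)\mapsto\Lambda_\vp(x^*)$, which requires a common core for several unbounded operators, and compares it with the description of Caspers and Koelink (\cite{CaspersKoelink}). It then computes the scaling group on integrated matrix coefficients and separates the tensor factors of the resulting one-parameter groups. This gives formulas for $\nabla_{\hvp},\nabla_{\hpsi}$ and $\hdelta$, from which the theorem is read off.

We need none of these steps. Our proof consists of two observations about the algebra $\Linfd$:
\begin{itemize}
\item $D^{-2}$ and $E^{-2}$ are the densities of $\hvp$ and $\hpsi$ with respect to a trace, so they implement the two modular groups (Proposition \ref{density});
\item $\sigma^{\hpsi}_t\circ\sigma^{\hvp}_t$ is the Fourier transform of the map $x\mapsto\delta^{-it}x\delta^{-it}$, so it is trivial for all $t$ exactly when $\GG$ is unimodular (Lemma \ref{unimodular}).
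\end{itemize}

Both observations have precedents, and our contribution is the proof assembled from them. The first is present in Desmedt's construction at the level of $\mathrm{C}^*$-algebras, and is used in \cite[Section 7.2]{Modular} to find $E_\pi$ for the quantum $az+b$ group. The criterion in the second is a form of \cite[Lemmas 6.2, 6.3]{Modular}, where it is proved with modular operators and conjugations. A closely related criterion is due to Garcia Guinto, Hall and Nelson (\cite{GHN}): $\GG$ is unimodular precisely when the middle Haar weight of $\whG$ is a trace. They deduce it from their results on almost periodic weights. We prove both observations directly and use no result of \cite{Modular} or \cite{GHN}.

Sections \ref{secnotation} and \ref{secprelim} collect the facts that we quote: textbook weight theory, basic identities of the Kustermans--Vaes theory, and the part of Desmedt's theorem which defines $D_\pi$ and $E_\pi$. In Section \ref{secdensity} we identify the densities and, as a by-product, recover the formulas for $\nabla_{\hvp},\nabla_{\hpsi},\hdelta$. The main theorem is proved in Section \ref{secspecial}, and Section \ref{secexamples} illustrates the argument for classical and for compact quantum groups.

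\section{Notation}\label{secnotation}

Let $\theta$ be an n.s.f.~weight on a von Neumann algebra $N$. We write $\mf{N}_\theta=\{x\in N\,|\,\theta(x^*x)<\infty\}$, and denote by $\Lambda_\theta$, $\sigma^\theta$, $\nabla_\theta$, $J_\theta$ the GNS map and the modular group, operator and conjugation. For a unitary $u$ we put $\Ad(u)=u\cdot u^*$. We use three facts from \cite[Chapters VI--VIII]{Takesaki}; the third is due to Pedersen and Takesaki (\cite{PT}).
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The group $\sigma^\theta$ fixes the centre of $N$ pointwise. It is trivial if and only if $\theta$ is a trace.
\item\label{W2} If $x\in N$ and a vector $\xi$ satisfy $xJ_\theta\Lambda_\theta(y)=J_\theta yJ_\theta\xi$ for all $y\in\mf{N}_\theta$, then $x\in\mf{N}_\theta$ and $\Lambda_\theta(x)=\xi$. (This is the description of $\Lambda_\theta(\mf{N}_\theta)$ as the space of left bounded vectors.)
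\item\label{W3} Let $\Tr$ be an n.s.f.~trace on $N$. For a strictly positive selfadjoint operator $h$ affiliated with $N$, put $h_n=h\chi_{[1/n,n]}(h)$ and $\Tr_h=\sup_n\Tr(h_n^{1/2}\cdot h_n^{1/2})$. Then $h\mapsto\Tr_h$ is a bijection onto the set of n.s.f.~weights on $N$, and $\sigma^{\Tr_h}_t=\Ad(h^{it})$. We call $h$ the \textbf{density} of $\Tr_h$.
\end{enumerate}

Let $\GG$ be a \textbf{locally compact quantum group}. It has a unitary antipode $R$, a scaling group $(\tau_t)_{t\in\RR}$, a scaling constant $\nu$, left and right \textbf{Haar integrals} $\vp$ and $\psi=\vp\circ R$, and a \textbf{modular element} $\delta$. It is \textbf{unimodular} if $\delta=\I$ or, equivalently, $\vp=\psi$. The involutive antiautomorphism $R$ commutes with $\tau_t$, and for $s,t\in\RR$ we have (\cite[Section 7]{KV1}, \cite[Section 1]{KV2})
\begin{gather}
\sigma^\psi_t=R\circ\sigma^\vp_{-t}\circ R,\qquad R(\delta^{it})=\delta^{-it},\qquad\tau_s(\delta^{it})=\delta^{it},\label{eqR}\\
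\sigma^\psi_t=\Ad(\delta^{it})\circ\sigma^\vp_t,\qquad\sigma^\vp_s(\delta^{it})=\nu^{ist}\delta^{it}.\label{eqdelta}
\end{gather}

Hats indicate objects belonging to the \textbf{dual} $\whG$. We have $\widehat{\nu}=\nu^{-1}$, and the dual of $\whG$ is $\GG$. Let $\mathrm{W}$ be the Kac--Takesaki operator. The map $\lambda\colon\Lj\ni\omega\mapsto(\omega\otimes\id)\mathrm{W}$ is injective, and its range is norm dense in $\CGD$ and $\sigma$-weakly dense in $\Linfd$. In the construction of the dual (\cite[Section 8]{KV1}), its unitary antipode and modular group are given by
\begin{equation}\label{eqdual}
\hR(\lambda(\omega))=\lambda(\omega\circ R),\qquad
\sigma^{\hvp}_t(\lambda(\omega))=\lambda\bigl(\omega(\delta^{-it}\tau_{-t}(\cdot))\bigr)\qquad(\omega\in\Lj,\ t\in\RR).
\end{equation}

Finally, for $\theta\in\{\hvp,\hpsi\}$ the space $\CGD\cap\mf{N}_\theta$ is a \textbf{core} for $\Lambda_\theta$. This means that each $y\in\mf{N}_\theta$ is the $\sigma$-strong$^*$ limit of a net $(y_j)$ in this space with $\Lambda_\theta(y_j)\to\Lambda_\theta(y)$. For $\hvp$ this holds by the definition of $\Lambda_{\hvp}$ (\cite[Section 1]{KV2}). It passes to $\hpsi$ through the map $y\mapsto z=\hR(y)^*$, which preserves $\CGD$ and satisfies $\hpsi(z^*z)=\hvp(y^*y)$.

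\section{Preliminaries}\label{secprelim}

A quantum group $\GG$ is \textbf{second countable} and \textbf{type I} if the universal $\mathrm{C}^*$-algebra $\CGDu$ is separable and of type I. The spectrum of this algebra is denoted by $\IrrG$, and $U^\pi$ is the representation of $\GG$ corresponding to $\pi\in\IrrG$. The operators $D_\pi,E_\pi$ are defined by the following result. It is \cite[Theorem 3.4.5]{Desmedt}, reproduced in \cite[Theorem 3.1]{Coamenability}, applied to the two Haar weights on $\CGDu$. For the choice of a common measure see \cite[Section 3]{CaspersKoelink}.

\begin{theorem}[Desmedt]\label{Plancherel}
Let $\GG$ be second countable and type I. There are a standard measure $\mu$ on $\IrrG$, a measurable field of representatives $(\pi,\msf{H}_\pi)$, and an isomorphism
\[
\Linfd\ni x\longmapsto(x_\pi)_\pi\in\int^\oplus_{\IrrG}\B(\msf{H}_\pi)\md\mu(\pi)
\]
with $\lambda(\omega)_\pi=(\omega\otimes\id)U^\pi$. Put $\mc{H}=\int^\oplus_{\IrrG}\HS(\msf{H}_\pi)\md\mu(\pi)$. For each $\theta\in\{\hvp,\hpsi\}$ there are a measurable field $(F_\pi)_\pi$ of strictly positive selfadjoint operators and a unitary $\mc{Q}_\theta\colon\LdG\to\mc{H}$ such that:
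\begin{enumerate}[label=\arabic*)]
\item if $x\in\CGD\cap\mf{N}_\theta$, then $(\mc{Q}_\theta\Lambda_\theta(x))_\pi$ extends $x_\pi\circ F_\pi^{-1}$ for almost all $\pi$;
\item $\mc{Q}_\theta x\mc{Q}_\theta^*\xi=x\xi$ and $\mc{Q}_\theta J_\theta\mc{Q}_\theta^*\xi=\xi^*$ for $x\in\Linfd$, $\xi\in\mc{H}$, where products and adjoints are taken fibrewise.
\end{enumerate}
The field $(F_\pi)_\pi$ is denoted by $(D_\pi)_\pi$ if $\theta=\hvp$, and by $(E_\pi)_\pi$ if $\theta=\hpsi$.
\end{theorem}

We identify $\Linfd$ with the above direct integral. It carries the n.s.f.~trace $\Tr(x)=\int\Tr_{\msf{H}_\pi}(x_\pi)\md\mu(\pi)$, and its centre consists of the fields which are scalar almost everywhere. The operators $D=\int^\oplus D_\pi\md\mu(\pi)$ and $E=\int^\oplus E_\pi\md\mu(\pi)$ are affiliated with $\Linfd$.

\section{Haar integrals on the level of direct integrals}\label{secdensity}

In this section $\GG$ is second countable and type I. Theorem \ref{Plancherel} describes $\hvp$ and $\hpsi$ on $\CGD$. We first check that the same description holds on the whole von Neumann algebra.

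\begin{proposition}\label{density}
We have $\hvp=\Tr_{D^{-2}}$ and $\hpsi=\Tr_{E^{-2}}$. In particular
\begin{equation}\label{eqinner}
\sigma^{\hvp}_t=\Ad(D^{-2it}),\qquad\sigma^{\hpsi}_t=\Ad(E^{-2it})\qquad(t\in\RR).
\end{equation}
\end{proposition}

\begin{proof}
Let $(\theta,F)$ be $(\hvp,D)$ or $(\hpsi,E)$. Identify $\LdG$ with $\mc{H}$ via $\mc{Q}_\theta$, so that $J_\theta\xi=\xi^*$ and $J_\theta yJ_\theta\xi=\xi y^*$. For $x\in\Linfd$ and $\xi\in\mc{H}$, write $xF^{-1}\subseteq\xi$ if $\xi_\pi$ extends $x_\pi\circ F_\pi^{-1}$ for almost all $\pi$. With $p_n=\chi_{[1/n,n]}(F)$, this is equivalent to $xF^{-1}p_n=\xi p_n$ for all $n\in\NN$.

By \ref{W3}, $\Tr_{F^{-2}}(x^*x)=\sup_n\|xF^{-1}p_n\|_{\mc{H}}^2$. By monotone convergence, this supremum is finite exactly when $xF^{-1}\subseteq\xi$ for some $\xi\in\mc{H}$, and then it equals $\|\xi\|^2$. It is therefore enough to prove that
\begin{equation}\label{eqgraph}
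xF^{-1}\subseteq\xi\quad\Longleftrightarrow\quad x\in\mf{N}_\theta\ \text{ and }\ \Lambda_\theta(x)=\xi.
\end{equation}

Suppose that $xF^{-1}\subseteq\xi$. If $y\in\CGD\cap\mf{N}_\theta$, then taking adjoints in point 1) of Theorem \ref{Plancherel} shows that $y_\pi^*$ has range in $\Dom(F_\pi^{-1})$ and $\Lambda_\theta(y)_\pi^*=F_\pi^{-1}y_\pi^*$. Hence
\begin{equation}\label{eqbounded}
x\,\Lambda_\theta(y)^*=\xi\,y^*.
\end{equation}
The two sides are $xJ_\theta\Lambda_\theta(y)$ and $J_\theta yJ_\theta\xi$, so the equality extends from the core to all $y\in\mf{N}_\theta$. By \ref{W2}, $x\in\mf{N}_\theta$ and $\Lambda_\theta(x)=\xi$.

Conversely, let $y\in\mf{N}_\theta$. Choose a field $\eta\in\mc{H}$ of injective positive contractions; one exists because $\mu$ is $\sigma$-finite and the spaces $\msf{H}_\pi$ are separable. We may apply \eqref{eqbounded} to $x=\eta p_n$ and $\xi=\eta F^{-1}p_n$. After taking adjoints it reads $\Lambda_\theta(y)p_n\eta=yF^{-1}p_n\eta$. Each $\eta_\pi$ has dense range, so $\Lambda_\theta(y)p_n=yF^{-1}p_n$ for all $n$, that is, $yF^{-1}\subseteq\Lambda_\theta(y)$. This proves \eqref{eqgraph}, and \eqref{eqinner} follows from \ref{W3}.
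\end{proof}

The rest of this section is not needed for the main theorem. It shows that the formulas for $\nabla_{\hvp},\nabla_{\hpsi},\hdelta$ in \cite[Theorem 5.4, Proposition 5.5]{Modular} also follow from the last proposition. In the notation of that paper, $\mc{Q}_L=\mc{Q}_{\hvp}$ and $\mc{Q}_R=\mc{Q}_{\hpsi}J_\vp J_{\hvp}$. For $a,b\in\Linfd$ let $a\boxtimes b$ be the operator $\xi\mapsto a\xi b$ on $\mc{H}$, that is, $\int^\oplus a_\pi\otimes b_\pi^{\msf{T}}\md\mu(\pi)$. We use three more general identities (\cite{KV1,KV2,Daele}), the last of which concerns the Connes cocycle:
\begin{equation}\label{eqextra}
J_{\hpsi}=\nu^{-\frac{i}{4}}J_{\hvp},\qquad J_\vp\nabla_{\hvp}^{it}J_\vp=\nabla_{\hpsi}^{-it},\qquad[\mathrm{D}\hpsi:\mathrm{D}\hvp]_t=\nu^{-\frac{i}{2}t^2}\hdelta^{it}.
\end{equation}

\begin{theorem}[Krajczok]\label{formulas}
For $s,t\in\RR$ we have
\begin{gather*}
\nabla_{\hvp}^{it}=\mc{Q}_L^*(D^{-2it}\boxtimes D^{2it})\mc{Q}_L=\mc{Q}_R^*(E^{2it}\boxtimes E^{-2it})\mc{Q}_R,\\
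\nabla_{\hpsi}^{-it}=\mc{Q}_L^*(E^{2it}\boxtimes E^{-2it})\mc{Q}_L=\mc{Q}_R^*(D^{-2it}\boxtimes D^{2it})\mc{Q}_R,\\
\hdelta^{it}=\nu^{\frac{i}{2}t^2}E^{-2it}D^{2it},\qquad\nu^{ist}D^{2is}E^{2it}=E^{2it}D^{2is}.
\end{gather*}
\end{theorem}

\begin{proof}
Since $\nabla_\theta^{it}\Lambda_\theta(x)=\Lambda_\theta(\sigma^\theta_t(x))$, equations \eqref{eqinner} and \eqref{eqgraph} give $\nabla_\theta^{it}=\mc{Q}_\theta^*(F^{-2it}\boxtimes F^{2it})\mc{Q}_\theta$. The operator $\mc{Q}_\theta^*(a\boxtimes b)\mc{Q}_\theta=aJ_\theta b^*J_\theta$ does not depend on $\theta$, by the first identity in \eqref{eqextra}. This proves the formulas with $\mc{Q}_L$.

Passing from $\mc{Q}_L$ to $\mc{Q}_R$ conjugates such an operator by $J_{\hvp}J_\vp$. This conjugation exchanges $\nabla_{\hvp}^{it}$ and $\nabla_{\hpsi}^{-it}$, because $J_\vp$ exchanges them and $J_{\hvp}$ commutes with both.

Finally, $[\mathrm{D}\Tr_h:\mathrm{D}\Tr]_t=h^{it}$, so the chain rule gives $[\mathrm{D}\hpsi:\mathrm{D}\hvp]_t=E^{-2it}D^{2it}$. This is the formula for $\hdelta^{it}$. Inserting it into $\sigma^{\hvp}_{-s}(\hdelta^{-it})=\nu^{-ist}\hdelta^{-it}$ gives the last relation.
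\end{proof}

\section{Special cases}\label{secspecial}

We begin with two lemmas in which $\GG$ is an arbitrary locally compact quantum group.

\begin{lemma}\label{unimodular}
For $\omega\in\Lj$ and $t\in\RR$ we have
\begin{equation}\label{eqkey}
\sigma^{\hpsi}_t\circ\sigma^{\hvp}_t(\lambda(\omega))=\lambda\bigl(\omega(\delta^{-it}\,\cdot\,\delta^{-it})\bigr).
\end{equation}
Consequently, $\GG$ is unimodular if and only if $\sigma^{\hpsi}_t\circ\sigma^{\hvp}_t=\id$ for all $t\in\RR$.
\end{lemma}

\begin{proof}
Since $\sigma^{\hpsi}_t=\hR\circ\sigma^{\hvp}_{-t}\circ\hR$, equations \eqref{eqdual} and \eqref{eqR} give
\[
\sigma^{\hpsi}_t(\lambda(\omega))=\lambda\bigl(\omega\circ R\,(\delta^{it}\tau_t(R(\cdot)))\bigr)=\lambda\bigl(\omega(\tau_t(\cdot)\delta^{-it})\bigr).
\]
Replace $\omega$ by $\omega(\delta^{-it}\tau_{-t}(\cdot))$. The scaling automorphisms cancel and we get \eqref{eqkey}. The map $\lambda$ is injective and has $\sigma$-weakly dense range, so $\sigma^{\hpsi}_t\circ\sigma^{\hvp}_t=\id$ if and only if $\delta^{-it}x\delta^{-it}=x$ for all $x\in\Linf$. This is true if $\delta=\I$. Conversely, if it is true for all $t$, then $x=\I$ gives $\delta^{-2it}=\I$ for all $t$, so $\delta=\I$.
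\end{proof}

The second lemma is standard, and we argue as in \cite{Modular}.

\begin{lemma}\label{central}
We have $\sigma^\vp=\sigma^\psi$ if and only if all $\delta^{it}$ are central in $\Linf$. In this case $\nu=1$.
\end{lemma}

\begin{proof}
The equivalence is immediate from the first identity in \eqref{eqdelta}. Central elements are fixed by $\sigma^\vp$, so the second identity gives $\nu^{ist}=1$ for all $s,t\in\RR$.
\end{proof}

We come to the main theorem, with the conditions numbered as in \cite[Theorem 6.4]{Modular}. Conditions on $D_\pi,E_\pi$ are required for all $t\in\RR$ and almost all $\pi$. The order of these quantifiers does not matter, since by strong continuity it suffices to consider rational $t$.

\begin{theorem}[Krajczok]\label{main}
For a second countable, type I locally compact quantum group $\GG$, consider the conditions:
\begin{enumerate}[label=\arabic*)]
\item $D_\pi^{it}$ is scalar,
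\item $E_\pi^{it}$ is scalar,
\item one (equivalently, each) of $\hvp,\hpsi$ is a trace,
\item one (equivalently, each) of $\vp,\psi$ is a trace,
\item every $\hdelta^{it}$ is central in $\Linfd$,
\item $\GG$ is unimodular,
\item $E_\pi^{it}D_\pi^{-it}$ is scalar,
\item $E_\pi^{it}=D_\pi^{it}$,
\item $\whG$ is unimodular,
\item $E_\pi^{it}D_\pi^{it}$ is scalar,
\item every $\delta^{it}$ is central in $\Linf$,
\item $\sigma^\vp=\sigma^\psi$.
\end{enumerate}
Conditions within one bracket below are equivalent, and the indicated implications hold:
\[
\begin{array}{ccccc}
[\,1,2,3\,]&\Longrightarrow&[\,6,10\,]&\Longrightarrow&[\,11,12\,]\\[2pt]
\Downarrow&&&&\Uparrow\\[2pt]
{[\,5,7\,]}&\Longleftarrow&[\,8,9\,]&\Longleftarrow&[\,4\,]
\end{array}
\]
Furthermore, $\nu=1$ whenever any of the twelve conditions holds.
\end{theorem}

\begin{proof}
The identity $\sigma^\psi_t=R\circ\sigma^\vp_{-t}\circ R$ and \ref{W1} show that $\vp$ is a trace if and only if $\psi$ is, and the same holds for $\whG$. For a unitary $u\in\Linfd$, the automorphism $\Ad(u)$ is trivial exactly when almost all $u_\pi$ are scalar. Proposition \ref{density} therefore gives the left equivalence in each row below. The right one holds for the reason stated.
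\[
\begin{array}{rccclcl}
1)&\Leftrightarrow&\sigma^{\hvp}_t=\id\ \text{ for all }t&\Leftrightarrow&3)&&\text{by \ref{W1}},\\[3pt]
2)&\Leftrightarrow&\sigma^{\hpsi}_t=\id\ \text{ for all }t&\Leftrightarrow&3)&&\text{by \ref{W1}},\\[3pt]
7)&\Leftrightarrow&\sigma^{\hpsi}_t=\sigma^{\hvp}_t\ \text{ for all }t&\Leftrightarrow&5)&&\text{by Lemma \ref{central} for }\whG,\\[3pt]
10)&\Leftrightarrow&\sigma^{\hpsi}_t\circ\sigma^{\hvp}_t=\id\ \text{ for all }t&\Leftrightarrow&6)&&\text{by Lemma \ref{unimodular}},\\[3pt]
8)&\Leftrightarrow&\hpsi=\hvp&\Leftrightarrow&9)&&\text{by definition}.
\end{array}
\]
In the last row we used the uniqueness of the density. The equivalence $11)\Leftrightarrow12)$ is Lemma \ref{central}.

Under 3) both modular groups of $\whG$ are trivial, so the table gives 5) and 6). The same reasoning with $\GG$ and $\whG$ interchanged, which involves only the two lemmas, shows that 4) implies 11) and 9). The implications $6)\Rightarrow11)$ and $9)\Rightarrow5)$ hold because $\I$ is central.

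Every condition thus implies 11) or 5). By Lemma \ref{central} we get $\nu=1$ or $\widehat{\nu}=1$, and these are equivalent.
\end{proof}

\begin{remark}
The assumptions on $\GG$ entered only through Proposition \ref{density}. Let $\GG$ be any locally compact quantum group such that $\Linfd$ has an n.s.f.~trace $\Tr$, and use \ref{W3} to \emph{define} $D,E$ by $\hvp=\Tr_{D^{-2}}$, $\hpsi=\Tr_{E^{-2}}$. Then Theorem \ref{main} holds with the same proof, provided that $D_\pi,E_\pi$ are replaced by $D,E$ and ``scalar'' by ``central''. The implications between conditions 3), 4), 5), 6), 9), 11) and 12) need no assumption on $\GG$ at all.
\end{remark}

\section{Examples}\label{secexamples}

\subsection{Classical groups}

Let $G$ be a second countable, type I locally compact group with left regular representation $(\lambda_g)_{g\in G}$. Both $\hvp$ and $\hpsi$ are the Plancherel weight, so $D=E$. The scaling group is trivial, and \eqref{eqdual} together with \eqref{eqinner} becomes $D^{-2it}\lambda_gD^{2it}=\delta(g)^{-it}\lambda_g$. This is the semi-invariance relation of \cite{DufloMoore}, which shows that $G$ is unimodular if and only if almost all $D_\pi$ are scalar. For a quantum group, $\Ad(D^{-2it})$ also involves the scaling group. Lemma \ref{unimodular} extends the classical argument by using $\Ad(E^{-2it})$ to cancel that contribution.

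\subsection{Compact quantum groups}

Let $\GG$ be a second countable compact quantum group and take the counting measure for $\mu$. The two Haar integrals of $\whG$ have densities $\bigl(\dim_q(\alpha)\rho_\alpha^{\pm1}\bigr)_\alpha$, one for each sign. Hence $E_\alpha^{it}D_\alpha^{it}$ is always scalar, as the unimodularity of $\GG$ requires. On the other hand $E_\alpha^{it}D_\alpha^{-it}=\rho_\alpha^{\pm it}$, and $\Tr(\rho_\alpha)=\Tr(\rho_\alpha^{-1})$. Condition 7) therefore holds exactly when every $\rho_\alpha$ is the identity, that is, when $\GG$ is of Kac type.

\begin{thebibliography}{99}

\bibitem{CaspersKoelink}
M.~Caspers and E.~Koelink.
Modular properties of matrix coefficients of corepresentations of a locally compact quantum group.
{\em J. Lie Theory}, 21(4):905--928, 2011.

\bibitem{Desmedt}
P.~Desmedt.
{\em Aspects of the theory of locally compact quantum groups: Amenability -- Plancherel measure}.
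PhD thesis, Katholieke Universiteit Leuven, 2003.

\bibitem{DufloMoore}
M.~Duflo and C.~C. Moore.
On the regular representation of a nonunimodular locally compact group.
{\em J. Funct. Anal.}, 21(2):209--243, 1976.

\bibitem{GHN}
A.~Garcia Guinto, L.~Hall and B.~Nelson.
Almost unimodular quantum groups.
arXiv:2611.16136, 2026.

\bibitem{Coamenability}
J.~Krajczok.
Coamenability of type I locally compact quantum groups.
arXiv:2001.06740, 2020.

\bibitem{Modular}
J.~Krajczok.
Modular properties of type I locally compact quantum groups.
arXiv:2006.02746, 2020.

\bibitem{KV1}
J.~Kustermans and S.~Vaes.
Locally compact quantum groups.
{\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 33(6):837--934, 2000.

\bibitem{KV2}
J.~Kustermans and S.~Vaes.
Locally compact quantum groups in the von Neumann algebraic setting.
{\em Math. Scand.}, 92(1):68--92, 2003.

\bibitem{NeshTu}
S.~Neshveyev and L.~Tuset.
{\em Compact quantum groups and their representation categories}.
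Cours Sp\'ecialis\'es 20, Soci\'et\'e Math\'ematique de France, Paris, 2013.

\bibitem{PT}
G.~K. Pedersen and M.~Takesaki.
The Radon--Nikodym theorem for von Neumann algebras.
{\em Acta Math.}, 130:53--87, 1973.

\bibitem{Takesaki}
M.~Takesaki.
{\em Theory of operator algebras II}.
Encyclopaedia of Mathematical Sciences 125, Springer-Verlag, Berlin, 2003.

\bibitem{Daele}
A.~Van Daele.
Locally compact quantum groups. A von Neumann algebra approach.
{\em SIGMA}, 10:Paper 082, 2014.

\end{thebibliography}
\end{document}
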